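\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\ld}{\mathrm{load}}

\title{Taut Drawings and Edge-Minimum Saturated $k$-Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$k$-planar} if it has a drawing with at most $k$ crossings per edge, and \emph{saturated} if moreover no edge can be added without losing this property, even after redrawing. Long paths in sparse graphs lead to a more general setting, in which every edge has its own crossing budget. We prove that if an $m$-edge multigraph can be drawn within given budgets, then it can be drawn within exactly the same budgets with $O(m^3)$ crossings, however large the budgets are. Earlier redrawing arguments give exponential bounds.

This yields the first polynomial kernel for $k$-planarity parameterized by the feedback edge number $\ell$. It has $O(\ell^4)$ edges, whereas the best previous bound was $O(\ell\cdot 8^\ell)$, even for $k=1$. It also shows that saturated $k$-planar graphs on $n$ vertices have $n+\Omega(n^{1/3})$ edges. For fixed $k\ge4$ a construction with $n+O(n^{1/2})$ edges shows that the minimum is $n+n^{\Theta(1)}$. The exact exponent remains open.
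\end{abstract}

\section{Introduction}

A \emph{saturation problem} asks how many edges a graph can have if it satisfies a constraint that every further edge would violate. The question for the largest such number goes back to Tur\'an~\cite{Turan}, and the question for the smallest to Erd\H{o}s, Hajnal, and Moon~\cite{EHM}. For planarity both answers are $3n-6$. They separate once crossings are allowed, as in \emph{$k$-planar} drawings, where no edge has more than $k$ crossings.

Chaplick, Klute, Parada, Rollin, and Ueckerdt~\cite{CKPRU} determined the sparsest saturated $k$-planar \emph{drawings} of multigraphs in many drawing styles, and left open the corresponding problem for abstract graphs. A $k$-planar graph $G$ is \emph{saturated}, or \emph{maximal}, if $G+uv$ is not $k$-planar for any non-adjacent vertices $u,v$. We write $\sat_k(n)$ for the minimum number of edges of such a graph on $n$ vertices. Here one has to control all drawings of $G$ at once.

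A graph with barely more than $n$ edges consists, apart from pendant trees, of few long paths. A path with $t$ edges behaves like a single edge that may be crossed $kt$ times. In a saturated graph almost all of this budget is used in every drawing, since otherwise we could add a chord to the path. We are thus led to the following question.
\begin{quote}
Each edge of an $m$-edge multigraph has a crossing budget, and some drawing respects all budgets. How many crossings does such a drawing need, in terms of $m$ alone?
\end{quote}
The same question governs how far long paths can be shortened when testing $k$-planarity. It is not answered by the usual way of uncrossing two edges that meet twice. Exchanging their middle parts lowers the total number of crossings, but it may move many crossings onto an edge that cannot afford them. We show that the answer is nevertheless polynomial.

\subsection{Related Work}

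A $k$-planar graph has $O(\sqrt k\,n)$ edges~\cite{Ackerman,PT97}. For $k\le3$, in a $k$-planar drawing with the fewest crossings any two edges share at most one point~\cite{PRTT}. For $k=4$ this fails~\cite{Schaefer}.

Brandenburg et al.~\cite{Brandenburg} constructed saturated $1$-planar graphs with $\frac{45}{17}n+O(1)$ edges. Huang et al.~\cite{Huang}, improving on~\cite{BT18}, proved a lower bound of $\lceil\frac73n\rceil-3$. Hoffmann and Reddy~\cite{HR} showed that $\sat_2(n)=2n+O(1)$. For large $k$, Bar\'at and T\'oth~\cite{BT21} asked for any improvement on the order $\sqrt k\,n$ of the upper bound. The lower bounds for drawings in~\cite{CKPRU} are of order $n/k$, so for abstract graphs they give less than connectivity does.

Testing $1$-planarity is NP-complete. Bannister, Cabello, and Eppstein~\cite{BCE} gave a kernel whose size is factorial in the feedback edge number $\ell$. Gima, Kobayashi, and Okada~\cite{GKO} extended fixed-parameter tractability to the case where $k$ is part of the input. Firbas~\cite{Firbas} recently reduced the kernel size to $O(\ell\cdot8^\ell)$.

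If one prescribes \emph{which pairs} of edges may cross, rather than how often each edge may be crossed, then exponentially many crossings can be necessary, as shown by Kratochv\'il and Matou\v{s}ek~\cite{KM}. Exponential upper bounds in that setting are due to Schaefer and \v{S}tefankovi\v{c}~\cite{SS}; see also Pach and T\'oth~\cite{PT02}. Like these authors, we redraw inside regions that contain no vertex.

\subsection{Drawings, Loads, and Skeletons}

Graphs are simple, while multigraphs may have loops and parallel edges. We draw on the sphere, and all curves are piecewise smooth. Edges do not pass through vertices, all other intersections are proper crossings, there are finitely many of them, and each is passed exactly twice. Incident crossings, repeated crossings, and selfcrossings are allowed. The \emph{load} $\ld_D(e)$ is the number of crossings on the edge $e$ in the drawing $D$, where a selfcrossing counts twice. So the loads sum to twice the number of crossings. For two drawings of the same multigraph we write $D'\le D$ if $\ld_{D'}(e)\le\ld_D(e)$ for every edge $e$.

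\begin{definition}
A drawing $D$ is \emph{taut} if no drawing $D'\le D$ has fewer crossings than $D$.
\end{definition}

For every drawing $D$ there is a taut drawing $D'\le D$. If $D$ is taut and $D'\le D$, then $D'$ has the same loads as $D$ and is taut as well. A taut drawing has no selfcrossings, because the closed part of a selfcrossing edge can be deleted.

The \emph{feedback edge number} of a graph $G$ with $c$ components is $\ell=|E(G)|-|V(G)|+c$. The \emph{core} of $G$ is obtained by repeatedly deleting vertices of degree at most one. Its \emph{branch vertices} are its vertices of degree at least three, together with one vertex of each component that is a cycle. They split the core into paths and cycles, called \emph{threads}. The number of edges of a thread $t$ is denoted by $|t|$. The \emph{skeleton} of $G$ is the multigraph on the branch vertices with one edge for each thread. It has at most $3\ell$ edges, since each of its components is a single loop or has minimum degree at least three.

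\subsection{Our Results}

Our main result, Theorem~\ref{thm:taut} in Section~\ref{sec:taut}, states that a taut drawing with $m$ edges has $O(m^3)$ crossings. In Section~\ref{sec:sat} we derive the lower bound on $\sat_k(n)$ and complement it with a construction. Section~\ref{sec:kernel} contains the kernel, and Section~\ref{sec:remarks} discusses the remaining gap. Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
quantity & bound & where\\
\hline\hline
crossings in a taut drawing & $O(m^3)$ & Theorem~\ref{thm:taut}\\
\hline
$\sat_k(n)-n$ for $k\ge1$ and large $n$ & $\Omega((kn)^{1/3})$ & Theorem~\ref{thm:lower}\\
$\sat_k(n)-n$ for $k\ge4$ & $O(k^2\sqrt n)$ & Proposition~\ref{prop:upper}\\
\hline
kernel size for $k$-planarity & $O(\ell^4)$ & Theorem~\ref{thm:kernel}\\
time for testing $k$-planarity & $2^{O(\ell^3\log\ell)}+O(n)$ & Theorem~\ref{thm:kernel}\\
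\hline
\end{tabular}
\smallskip
\caption{Summary of the bounds. All hidden constants are absolute.}
\label{tab:results}
\end{table}

\medskip\noindent\emph{The three lemmas marked $(\star)$ are proved in the appendix.}

\section{Crossing Bounds and Taut Drawings}\label{sec:taut}

In this section $D$ is a taut drawing of a multigraph $G$ with $m\ge1$ edges, and $X$ is its number of crossings. Isolated vertices play no role, so we assume that there are none. Hence $G$ has at most $2m$ vertices.

\begin{definition}
A closed disk or annulus is \emph{free} if it contains no vertex of $G$, and its boundary avoids the crossings and meets the edges transversally in finitely many points. Its \emph{strands} are the maximal subarcs of edges that it contains.
\end{definition}

Every strand is a simple arc with both ends on the boundary. One edge may contribute many strands.

The proof has two halves. We first show that a free disk contains at most $4m$ crossings per strand. We then cover all crossings by free disks with $O(\sqrt{mX}+m)$ strands in total. Together these give $X=O(m^3)$.

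\begin{lemma}\label{lem:disk}
A free disk with $b$ strands contains at most $\min\{\binom b2,\,4mb\}$ crossings.
\end{lemma}

\begin{proof}
Identify the disk with the unit disk by any homeomorphism. Replace every strand by the straight chord between its ends, perturbing to avoid triple crossings. Two chords cross only if their ends alternate, in which case the two strands crossed. So the new drawing $D'$ satisfies $D'\le D$. It is therefore taut and has the same number of crossings in the disk. This proves the bound $\binom b2$, and it remains to count crossing pairs of chords.

A \emph{grid} is a partition of the circle into consecutive arcs $I_1,I_2,I_3,I_4$ such that at least $m$ chords join $I_1$ to $I_3$ and at least $m$ chords join $I_2$ to $I_4$.

\smallskip\noindent\textbf{Step 1. There is no grid.}
Suppose there is one. Choose the homeomorphism so that the chord ends in $I_j$ lie very close to the $j$th corner of an inscribed square. Let $\Delta$ be the concentric disk of radius $1/2$. The chords that meet $\Delta$ are exactly those that join opposite arcs. Moreover, every chord from $I_1$ to $I_3$ crosses every chord from $I_2$ to $I_4$ inside $\Delta$. Hence every edge of $D'$ that meets $\Delta$ has at least $m$ crossings in $\Delta$.

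For each such edge, replace the whole part between its first and its last point in $\Delta$ by a straight segment, again avoiding triple crossings. Outside $\Delta$ this only deletes pieces of edges. Inside $\Delta$ there is now at most one segment per edge, and each has at most $m-1$ crossings. So no load increases and some load decreases, although $D'$ is taut.

\smallskip\noindent\textbf{Step 2. Every nonempty family of chords without a grid has a chord with fewer than $4m$ crossings.}
Suppose not, and number the chord ends $1,\dots,2p$ around the circle. Every chord has at least $4m$ ends on either side. In particular, no chord has both ends among $4m$ consecutive ends.

Let $h(i)$ be the number of chords with exactly one end in $\{1,\dots,i\}$, and choose $i$ to maximize $h(i)$. We have $h(4m)=4m$ and $h(i)\le\min\{i,2p-i\}$, so $4m\le i\le2p-4m$. Split the ends into
\[
I_1=[1,i-2m],\quad I_2=(i-2m,i],\quad I_3=(i,i+2m],\quad I_4=(i+2m,2p],
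\]
and let $n_{rs}$ count the chords between $I_r$ and $I_s$. No chord has both ends in $I_2\cup I_3$, so $n_{12}+n_{24}=n_{13}+n_{34}=2m$. By the choice of $i$,
\[
n_{24}-n_{12}=h(i)-h(i-2m)\ge0,\qquad n_{13}-n_{34}=h(i)-h(i+2m)\ge0.
\]
Thus $n_{13}\ge m$ and $n_{24}\ge m$, and we have found a grid.

\smallskip
Deleting a chord creates no grid. So we can delete the $b$ chords one at a time, losing fewer than $4m$ crossings each time.\qed
\end{proof}

Step~2 is a version of the standard farthest-point argument for the linear isoperimetric inequality in hyperbolic spaces~\cite{Gromov}. For related Tur\'an-type bounds on intersection graphs, see~\cite{FP}.

In an annulus, strands could cross arbitrarily often by winding around at different rates. Tautness excludes this.

\begin{lemma}[$\star$]\label{lem:annulus}
A free annulus with $b$ strands contains at most $2b^2$ crossings.
\end{lemma}

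We turn to the second half. Let $H$ be the plane multigraph whose vertices are the crossings of $D$ and whose edges are the pieces of edges of $G$ between two consecutive crossings. It has maximum degree at most four, and so at most $2X$ edges. Every vertex of $G$ lies inside a face of $H$. A face of a subgraph of $H$ is \emph{occupied} if it contains a vertex of $G$.

We want to delete few edges of $H$ so that only one occupied face remains. This is a Steiner tree problem in the dual graph. We bound its cost by growing moats around the terminals, as in the primal-dual method~\cite{GW}.

Let $H_0=H$, and let $f_r$ be the number of occupied faces of $H_r$. As long as $f_r\ge2$, obtain $H_{r+1}$ from $H_r$ by deleting all edges incident with an occupied face. This process stops at some index $R$ with $f_R=1$. Choose thin closed neighborhoods $N_r$ of the graphs $H_r$, each made of small disks around the vertices and narrow bands along the edges, such that $N_{r+1}$ lies in the interior of $N_r$.

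For every $r<R$ and every occupied face of $H_r$, choose one boundary curve of $N_r$ that lies in this face and separates it from another occupied face. We call the chosen curves \emph{moats}. They are pairwise disjoint simple closed curves, each with vertices of $G$ on both sides, and their number is
\[
M=f_0+\dots+f_{R-1}.
\]

\begin{lemma}\label{lem:steiner}
There is a set $F$ of at most $2M$ edges of $H$ such that $H-F$ has only one occupied face.
\end{lemma}

\begin{proof}
We measure distances in the dual graph of $H$ and call the occupied faces of $H$ \emph{terminals}. By induction on $r$, every face of $H$ inside an occupied face of $H_r$ is within distance $r$ of a terminal, and every edge missing from $H_r$ is incident with a face of $H$ within distance $r-1$ of a terminal.

Two terminals inside the same face of $H_r$ are joined by a dual path that uses only edges missing from $H_r$. Replace every face on this path by a nearest terminal. In the resulting sequence, consecutive terminals are at distance at most $(r-1)+1+r=2r$.

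Let $\kappa_d$ be the number of components of the graph that joins any two terminals at distance at most $d$. We have shown that $\kappa_{2r+1}\le\kappa_{2r}\le f_r$ for $r\le R$. A minimum spanning tree of the terminals, with distances as weights, has exactly $\kappa_d-1$ edges of weight greater than $d$. Its weight is therefore
\[
\sum_{d\ge0}(\kappa_d-1)\le2\sum_{r<R}(f_r-1)\le2M.
\]
Realize each tree edge by a shortest dual path, and let $F$ consist of the edges of $H$ that these paths cross.\qed
\end{proof}

\begin{lemma}\label{lem:moats}
The number of moats satisfies $M\le88\sqrt{mX}$.
\end{lemma}

\begin{proof}
A moat $\gamma$ chosen in round $r$ runs alongside a closed boundary walk of an occupied face of $H_r$. Let $a(\gamma)$ be the length of this walk. Then $a(\gamma)\ge1$, since a small circle around an isolated vertex of $H_r$ does not separate vertices of $G$. At each corner of the walk, $\gamma$ meets $D$ at most three times, and it meets $D$ nowhere else. All edges of the walk are deleted in round $r$. So each edge of $H$ occurs at most twice in all these walks together, and
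\begin{equation}\label{eq:total}
\sum_\gamma a(\gamma)\le4X.
\end{equation}

Group the moats into classes according to the bipartition of $V(G)$ that they induce. Fix a vertex of $G$, and consider for each moat the set of vertices on the side not containing it. These sets form a laminar family on at most $2m$ elements, so there are at most $4m$ classes. The moats of one class are nested, say in the order $\gamma_1,\dots,\gamma_\Lambda$, and any two of them bound a free annulus. Write $a_t=a(\gamma_t)$.

For $i<j$, the annulus $A$ between $\gamma_i$ and $\gamma_j$ has $b\le\frac32(a_i+a_j)$ strands. By Lemma~\ref{lem:annulus}, the crossings cut these strands into at most $b+4b^2\le5b^2$ pieces. So at most $5b^2$ edges of $H$ meet $A$.

Let $i<t<j$, and let $\gamma_t$ be chosen in round $r$. The midpoint of any edge of its walk can be joined to $\gamma_t$ across the band of $N_r$ around that edge. This short arc meets no other moat, since it lies in the interior of all earlier neighborhoods and outside all later ones. So every edge of the walk meets $A$. As each edge occurs at most twice in the walks, we obtain
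\begin{equation}\label{eq:growth}
\sum_{i<t<j}a_t\le10b^2\le25(a_i+a_j)^2.
\end{equation}

Let $c=\lceil\Lambda/2\rceil$, and put $S_h=\sum_{|t-c|<h}a_t$ for $1\le h\le c$. Then $S_1\ge1$. For $h<c$, inequality~\eqref{eq:growth} with $i=c-h$ and $j=c+h$ gives $S_{h+1}\ge S_h+\frac15\sqrt{S_h}$. Since $\frac{h+10}{55}\ge\frac{2h+21}{121}$, induction yields $S_h\ge(h+10)^2/121$. In particular,
\[
a_1+\dots+a_\Lambda\ge\Lambda^2/484.
\]
By~\eqref{eq:total}, the squares of the class sizes sum to at most $1936X$. The Cauchy--Schwarz inequality now gives $M^2\le4m\cdot1936X=88^2mX$.\qed
\end{proof}

\begin{theorem}\label{thm:taut}
Let $C=5\cdot10^5$. Every taut drawing of a multigraph with $m$ edges has at most $Cm^3$ crossings. Hence every drawing with $m$ edges can be replaced by one with at most $Cm^3$ crossings, without increasing the number of crossings on any edge.
\end{theorem}

\begin{proof}
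By Lemmas~\ref{lem:steiner} and~\ref{lem:moats}, there is a set $F$ of at most $176\sqrt{mX}$ edges of $H$ such that all vertices of $G$ lie in a single face $\varphi$ of $H-F$. Let $N$ be a thin closed neighborhood of $H-F$. The complement of $\varphi\setminus N$ in the sphere is a disjoint union of free disks, and these contain all crossings.

The boundaries of these disks belong to the boundary of $N$. They therefore meet $D$ at most twice for each edge in $F$, at most once for each initial or final piece of an edge of $G$, and nowhere else. So the disks have at most $|F|+m$ strands in total. Lemma~\ref{lem:disk} gives
\[
X\le4m(|F|+m)\le704\,m^{3/2}\sqrt X+4m^2.
\]
This implies $\sqrt X\le705\,m^{3/2}$, and $705^2<C$.\qed
\end{proof}

\section{Edge Bounds and Saturated Graphs}\label{sec:sat}

Loads are related to $k$-planarity by the following standard observation; compare~\cite{BCE,GKO}.

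\begin{lemma}[$\star$]\label{lem:skeleton}
A graph is $k$-planar if and only if its skeleton has a drawing in which each thread $t$ has load at most $k|t|$.
\end{lemma}

\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $n\ge\max\{3,\sqrt k\}$ we have
\[
\sat_k(n)\ge n-1+\frac{(kn)^{1/3}}{500}.
\]
\end{theorem}

\begin{proof}
Let $G$ be a saturated $k$-planar graph on $n$ vertices. Drawings of two disjoint graphs can be joined by an uncrossed edge, so $G$ is connected and has $n-1+\ell$ edges. A tree plus one edge is planar, so $G$ is not a tree. For the same reason, the tree attached to any vertex $v$ of the core has at most one vertex besides $v$. Otherwise we could add an edge to this tree and draw the result without crossings next to $v$. Thus the core has at least $n/2$ vertices, and hence at least $n/2$ edges.

By Lemma~\ref{lem:skeleton} and Theorem~\ref{thm:taut}, the skeleton has a drawing $D$ with at most $27C\ell^3$ crossings in which $\ld_D(t)\le k|t|$ for every thread $t$. Suppose that some thread $t=v_0v_1v_2\dots$ satisfies $|t|\ge\ld_D(t)/k+4$. When turning $D$ into a $k$-planar drawing of the core, we can leave the first four edges of $t$ uncrossed. The non-adjacent vertices $v_1$ and $v_3$ can then be joined by an uncrossed edge, after which we add the pendant trees. This contradicts saturation.

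Summing $|t|<\ld_D(t)/k+4$ over the at most $3\ell$ threads gives
\[
\frac n2\le\frac{54C\ell^3}{k}+12\ell.
\]
So $\ell\ge n/48$ or $\ell^3\ge kn/(216C)$. Since $n\ge(kn)^{1/3}$ and $216C<500^3$, in both cases $\ell\ge(kn)^{1/3}/500$.\qed
\end{proof}

We next show that for $k\ge4$ the exponent $1/3$ cannot be raised above $1/2$. In the tight drawings of~\cite{CKPRU}, every edge has $k$ crossings and no two vertices share a cell. We force this pattern on most of a graph, in all of its drawings.

A \emph{wall} between vertices $u$ and $v$ is built as follows. Take a wheel with rim $u,v,u',v'$, and replace each of its eight edges by at least $18k+1$ parallel paths of length two. Then add $2k$ paths of length two from $u$ to $u'$ and another $2k$ from $v$ to $v'$. We call these $4k$ paths \emph{diagonals}. Reinforcing edges by parallel paths is a common device in hardness proofs; see for example~\cite{UW}.

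\begin{lemma}[$\star$]\label{lem:wall}
An uncrossed edge $uv$ of a $k$-planar drawing can be replaced by a wall so that the drawing stays $k$-planar. Conversely, in every $k$-planar drawing of a graph containing a wall between $u$ and $v$, the diagonals contain a simple arc from $u$ to $v$ that is crossed only by diagonals of this wall.
\end{lemma}

\begin{proposition}\label{prop:upper}
For all $k\ge4$ we have $\sat_k(n)\le n+O(k^2\sqrt n)$.
\end{proposition}

\begin{proof}
Let $N$ be a positive multiple of $k$. We define a graph $G_N$ by a drawing. In the square $[0,N+1]^2$ draw $N$ horizontal \emph{rows} at heights $y=1,\dots,N$ and $N$ vertical \emph{columns} at $x=1,\dots,N$. Put a vertex at each of their $4N$ ends, and flank each end by two further vertices on the boundary of the square. These $12N$ vertices form the rim of a wheel whose hub lies outside the square. Replace every edge of this wheel by a wall of minimum size.

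A \emph{cap} at an end is a path of length two between its two flanking vertices. It is drawn inside the square and crosses only the row or column that ends there. Choose $p_y,q_x\in\{0,\dots,k-1\}$ with $p_y\equiv-y$ and $q_x\equiv3-x\pmod k$. Give row $y$ exactly $p_y$ caps on the left and $k-p_y$ on the right. Give column $x$ exactly $q_x$ caps at the bottom and $k-q_x$ at the top. Every row and column now has $N+k$ crossings. Subdivide it into $N/k+1$ edges with $k$ crossings each.

The graph $G_N$ is $k$-planar. It has $2N^2/k$ inner vertices on rows and columns, and $O(kN)$ other vertices. Moreover, $|E(G_N)|-|V(G_N)|=O(kN)$.

For $1\le x,y<N$ let $Q(x,y)=[x,x+1]\times[y,y+1]$. The lower, upper, right, or left side of $Q(x,y)$ contains a vertex precisely when $x-y$ is congruent modulo $k$ to $0$, $1$, $2$, or $3$, respectively. As $k\ge4$, the boundary of $Q(x,y)$ contains at most one vertex.

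Now let $G$ be a saturated $k$-planar supergraph of $G_N$ on the same vertex set, and consider any $k$-planar drawing of $G$. The arcs from Lemma~\ref{lem:wall} form a plane wheel that no row, column, or cap crosses. Each row, column, and cap joins two non-consecutive rim vertices, and so lies in the face bounded by the rim. Hence every row crosses all $N$ columns and its $k$ caps, because their ends alternate with its own. This uses up its budget of $N+k$. It therefore crosses each of them exactly once, has no other crossing, and has exactly $k$ crossings on each edge. The same holds for the columns.

In particular, the rows are disjoint simple arcs, and so are the columns. Each column separates the earlier columns and all left caps from the later columns and all right caps. So the order of the columns along each row, and the positions of the row's vertices among them, are as in the original drawing. The same is true along each column. The rows and columns thus enclose regions corresponding to the $Q(x,y)$, with the same vertices on their boundaries. These regions have no vertex in their interior, since every vertex other than the inner vertices of rows and columns is connected to the hub through walls and caps.

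An edge of $G$ that is not in $G_N$ cannot cross a row or column. So it cannot start at a vertex that lies between two of the regions $Q(x,y)$. All but $O(kN)$ vertices are of this kind. A $k$-planar graph on $O(kN)$ vertices has $O(k^{3/2}N)$ edges~\cite{PT97}, and hence $|E(G)|-|V(G)|=O(k^{3/2}N)$.

Finally, given $n\ge|V(G_k)|$, choose the largest $N$ with $|V(G_N)|\le n$. Then $N\le\sqrt{kn}$ and $n-|V(G_N)|=O(kN)$. Add the missing vertices as further parallel paths for one wheel edge of one wall. The argument above applies unchanged and gives the bound. If $n<|V(G_k)|=O(k^2)$, then every $k$-planar graph on $n$ vertices has $O(\sqrt k\,n)=O(k^{3/2}\sqrt n)$ edges.\qed
\end{proof}

\section{Bounds for Recognition}\label{sec:kernel}

Theorem~\ref{thm:taut} shows that a thread never needs more than polynomial length. This gives the following result, in which $k\ge1$ is part of the input.

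\begin{theorem}\label{thm:kernel}
Let $G$ be an $n$-vertex graph with feedback edge number $\ell\ge2$.
\begin{enumerate}
\item In linear time one can compute a graph with $O(\ell^4)$ vertices and edges that is $k$-planar if and only if $G$ is.
\item The least $k$ for which $G$ is $k$-planar can be computed in time $2^{O(\ell^3\log\ell)}+O(n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=27C\ell^3$. Obtain $G'$ from the core of $G$ by shortening every thread with more than $B$ edges to exactly $B$ edges. This takes linear time. The graph $G'$ is simple, has the same skeleton as $G$, and has at most $3\ell B$ edges and no more vertices than edges.

If $G'$ is $k$-planar, then so is $G$, by Lemma~\ref{lem:skeleton}. Conversely, let $G$ be $k$-planar. Then the skeleton has a taut drawing in which each thread $t$ of $G$ has load at most $k|t|$. This drawing has no selfcrossings and, by Theorem~\ref{thm:taut}, at most $B$ crossings. So $t$ has load at most $\min\{k|t|,B\}\le k\min\{|t|,B\}$, and $G'$ is $k$-planar by Lemma~\ref{lem:skeleton}.

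For the second statement, enumerate all ways to specify at most $B$ crossings between distinct edges of the skeleton, together with their order along each edge. There are $2^{O(B\log B)}$ such specifications. Keep those for which replacing the crossings by vertices gives a planar multigraph. Each of them yields a drawing with at most the specified loads, since a crossing that is realized as a touching point can be removed. Every taut drawing is among them. By Lemma~\ref{lem:skeleton}, the answer is the minimum over the kept specifications of $\max_t\lceil\ld(t)/|t|\rceil$.\qed
\end{proof}

The skeleton can always be drawn without selfcrossings and with any two edges crossing at most once. So we may assume $k<3\ell$, and the first statement is a polynomial kernel for the parameter $\ell$ alone.

\section{Concluding Remarks}\label{sec:remarks}

We have not determined the best exponent in Theorem~\ref{thm:taut}. Complete graphs need $\Omega(m^2)$ crossings, and we conjecture that every taut drawing has $O(m^2)$ crossings. By the proofs above, this would give $\sat_k(n)=n+\Theta(\sqrt n)$ for each fixed $k\ge4$, and a kernel with $O(\ell^3)$ edges. Our argument redraws inside one free region at a time, while a quadratic bound seems to require uncrossing many edges simultaneously in regions that contain vertices.

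It would also be interesting to find the right dependence of $\sat_k(n)-n$ on $k$. Finally, our redrawing steps do not preserve straight edges. Does straight-line $1$-planarity, for which the kernel in~\cite{Firbas} has size $O(\ell\cdot27^\ell)$, also have a polynomial kernel?

\begin{thebibliography}{99}
\bibitem{Ackerman} Ackerman, E.: On topological graphs with at most four crossings per edge. Comput. Geom. 85, 101574 (2019)
\bibitem{BCE} Bannister, M.J., Cabello, S., Eppstein, D.: Parameterized complexity of 1-planarity. J. Graph Algorithms Appl. 22, 23--49 (2018)
\bibitem{BT18} Bar\'at, J., T\'oth, G.: Improvements on the density of maximal 1-planar graphs. J. Graph Theory 88, 101--109 (2018)
\bibitem{BT21} Bar\'at, J., T\'oth, G.: Saturated 2-plane drawings with few edges. arXiv:2110.12781
\bibitem{Brandenburg} Brandenburg, F.J., Eppstein, D., Glei{\ss}ner, A., Goodrich, M.T., Hanauer, K., Reislhuber, J.: On the density of maximal 1-planar graphs. In: Graph Drawing 2012
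\bibitem{CKPRU} Chaplick, S., Klute, F., Parada, I., Rollin, J., Ueckerdt, T.: Edge-minimum saturated $k$-planar drawings. arXiv:2012.08631
\bibitem{EHM} Erd\H{o}s, P., Hajnal, A., Moon, J.W.: A problem in graph theory. Amer. Math. Monthly 71, 1107--1110 (1964)
\bibitem{Firbas} Firbas, A.: The parameterized complexity of geometric 1-planarity. arXiv:2602.09978
\bibitem{FP} Fox, J., Pach, J.: Separator theorems and Tur\'an-type results for planar intersection graphs. Adv. Math. 219, 1070--1080 (2008)
\bibitem{GKO} Gima, T., Kobayashi, Y., Okada, Y.: Structural parameterizations of $k$-planarity. arXiv:2506.10717
\bibitem{GW} Goemans, M.X., Williamson, D.P.: A general approximation technique for constrained forest problems. SIAM J. Comput. 24, 296--317 (1995)
\bibitem{Gromov} Gromov, M.: Hyperbolic groups. In: Essays in Group Theory, pp. 75--263. Springer (1987)
\bibitem{HR} Hoffmann, M., Reddy, M.M.: The number of edges in maximal 2-planar graphs. In: SoCG 2023. arXiv:2303.08726
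\bibitem{Huang} Huang, Y., Ouyang, Z., Zhang, L., Dong, F.: Determining the minimum size of maximal 1-plane graphs. arXiv:2502.11696
\bibitem{KM} Kratochv\'il, J., Matou\v{s}ek, J.: String graphs requiring exponential representations. J. Combin. Theory Ser. B 53, 1--4 (1991)
\bibitem{PRTT} Pach, J., Radoi\v{c}i\'c, R., Tardos, G., T\'oth, G.: Improving the crossing lemma by finding more crossings in sparse graphs. Discrete Comput. Geom. 36, 527--552 (2006)
\bibitem{PT97} Pach, J., T\'oth, G.: Graphs drawn with few crossings per edge. Combinatorica 17, 427--439 (1997)
\bibitem{PT02} Pach, J., T\'oth, G.: Recognizing string graphs is decidable. Discrete Comput. Geom. 28, 593--606 (2002)
\bibitem{Schaefer} Schaefer, M.: The graph crossing number and its variants: a survey. Electron. J. Combin., Dynamic Survey DS21
\bibitem{SS} Schaefer, M., \v{S}tefankovi\v{c}, D.: Decidability of string graphs. J. Comput. System Sci. 68, 319--334 (2004)
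\bibitem{Turan} Tur\'an, P.: On an extremal problem in graph theory (in Hungarian). Mat. Fiz. Lapok 48, 436--452 (1941)
\bibitem{UW} Urschel, J.C., Wellens, J.: Testing gap $k$-planarity is NP-complete. arXiv:1907.02104
\end{thebibliography}

\appendix

\section{Deferred Proof from Section~\ref{sec:taut}}

\begin{proof}[of Lemma~\ref{lem:annulus}]
Call a strand \emph{traversing} if it joins the two boundary circles, and \emph{returning} otherwise. A returning strand $s$ is simple, so it bounds a disk in the annulus together with an arc $J_s$ of one boundary circle.

We describe a standard redrawing. Identify the annulus with $(\mathbb R/\mathbb Z)\times[0,3]$ so that no strand ends on $\{0\}\times[0,3]$. Give the returning strands of the lower circle distinct heights $h_s\in(0,1)$ such that $J_s\subsetneq J_t$ implies $h_s<h_t$. Redraw $s$ along the three sides of $J_s\times[0,h_s]$ other than its base. Treat the upper circle symmetrically. Redraw each traversing strand vertically between heights $0$ and $1$, as a straight segment in the square $(0,1)\times[1,2]$, and vertically between heights $2$ and $3$. Perturb to avoid triple crossings. Now any two strands cross at most twice, and a traversing strand crosses every other strand at most once.

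We claim that no returning strand gains crossings. It suffices to consider a returning strand $s$ and a strand $t$ that is traversing, or returns to the same circle with $h_t>h_s$. In the redrawing they cross once for each end of $t$ in $J_s$. If there is exactly one such end, then the original $t$ had to leave the disk cut off by $s$, so it crossed $s$. If there are two, then $t$ is returning and $J_t\not\subseteq J_s$. So the original $t$ left this disk and came back, and it crossed $s$ at least twice. This proves the claim.

\smallskip\noindent\textbf{Case 1. Every traversing strand has at least $b-1$ crossings in $D$.}
Then no strand gains crossings in the redrawing, and hence no load increases. By tautness, $D$ has as many crossings in the annulus as the redrawing, that is, at most $2\binom b2$.

\smallskip\noindent\textbf{Case 2. Some traversing strand has $c\le b-2$ crossings in $D$.}
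Removing a thin neighborhood of this strand from the annulus leaves a free disk with $b-1+c\le2b-3$ strands. By Lemma~\ref{lem:disk}, the annulus contains at most $c+\binom{2b-3}{2}\le2b^2$ crossings.\qed
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:sat}}

\begin{proof}[of Lemma~\ref{lem:skeleton}]
Restrict a $k$-planar drawing to the core and regard each thread $t$ as one curve. Its load is the sum of the loads of its edges, and so it is at most $k|t|$. Conversely, a curve of load at most $k|t|$ can be subdivided into $|t|$ edges of load at most $k$. This gives a $k$-planar drawing of the core. The rest of the graph consists of trees, each meeting the core in at most one vertex, and these can be added without crossings.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:wall}]
Draw the wheel of the wall without crossings, with parallel paths side by side. Draw the diagonals as a $2k\times2k$ grid in the face bounded by the rim, with the middle vertex of each diagonal after its $k$th crossing. This drawing is $k$-planar, and $u$ and $v$ lie on a common cell. It can therefore be inserted into a thin lens around an uncrossed edge $uv$.

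For the converse, note that in a $k$-planar drawing a path of length two has at most $2k$ crossings. Fix a diagonal $P$ from $u$ to $u'$ and a diagonal $P'$ from $v$ to $v'$. For each of the eight wheel edges in turn, choose one of its parallel paths that crosses neither $P$, nor $P'$, nor a path chosen earlier. This is possible because at most $9\cdot2k$ paths are excluded at each step. The ten paths form a subdivision of $K_5$, and the only two of them that can cross each other are $P$ and $P'$. Since selfcrossings can be removed and $K_5$ is not planar, $P$ and $P'$ do cross.

So every diagonal crosses all $2k$ diagonals of the other kind. It therefore crosses each of them exactly once and has no further crossing. The required arc follows $P$ from $u$ to its crossing with $P'$, and then follows $P'$ to $v$.\qed
\end{proof}

\end{document}
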